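\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\real}{{\mathbb R}}

\title[An elementary proof of the fractional Moser-Trudinger inequality]{An elementary proof of the Moser-Trudinger inequality in Sobolev-Slobodeckij spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s\in(0,1)$ and $sp=N$. A theorem of Parini and Ruf states that
\[ \sup \left\{\int_\Omega \exp\left(\alpha\,|u|^{\frac{N}{N-s}}\right)\,\bigg|\,u \in \widetilde{W}^{s,p}_0(\Omega),\,[u]_{W^{s,p}(\real^N)}\leq 1 \right\} \]
is finite for small $\alpha>0$, and infinite when $\alpha$ exceeds an explicit number $\alpha^*_{s,N}$. We give a short proof which needs no embedding theorem, no symmetrization and no formula for the radial kernel. Finiteness follows from the arithmetic-geometric mean inequality, applied to ratios of measures of level sets. The value of $\alpha^*_{s,N}$ comes from the volume of the image of a ball under an inversion.
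\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\real^N$, $N\geq2$, be a bounded domain. Functions in $W^{1,N}_0(\Omega)$ need not be bounded, but Trudinger \cite{trudinger} showed that
\[ \sup \left\{\int_\Omega \exp\left(\alpha\,|u|^{\frac{N}{N-1}}\right)\,\bigg|\,u \in W^{1,N}_0(\Omega),\,\|\nabla u\|_{L^N}\leq 1 \right\}< + \infty \]
for small $\alpha>0$. Moser \cite{moser} found the largest admissible $\alpha$, and ruled out the larger ones by testing with truncations of $-\ln|x|$. Sharp inequalities were later obtained by Adams \cite{adams} for higher order derivatives, and by Martinazzi \cite{martinazzi} for Bessel potential spaces.

For the Sobolev-Slobodeckij spaces, whose definition is recalled in Section 2, Parini and Ruf \cite[Theorem 1.1]{pariniruf} proved that the analogous inequality holds for small exponents and fails above an explicit threshold. The first assertion rests on an embedding theorem of Peetre \cite{peetre}, which belongs to interpolation theory. For the second, they express the seminorm of a radial function with the help of Bessel, Legendre and hypergeometric functions, split the seminorm of the Moser functions into four integrals, and find the limit of each. Iula \cite{iula} adapted the method to $N=1$. Recently Le and Wei \cite{lewei} proved the stronger result that the inequality holds up to and including the threshold. They use the rearrangement theorem of Almgren and Lieb \cite{almgrenlieb}, the one-dimensional Moser-Jodeit inequality, and the radial formula of \cite{pariniruf}, which they also derive from the Poisson kernel. A second argument of theirs avoids symmetrization and appeals to a theorem of Fontana and Morpurgo on integral operators.

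The aim of this note is to prove the theorem of Parini and Ruf without any of these tools. The proof gives the following statement, which includes theirs (the case of a bounded Lipschitz domain, with $N\geq2$ and an unspecified $\alpha_*>0$). Here $\omega_N$ is the volume of the unit ball of $\real^N$.

\begin{thm}\label{main}
Let $\Omega\subset\real^N$ ($N\geq1$) be a nonempty open set of finite measure, and let $s\in(0,1)$, $sp=N$. Set
\[ \alpha_*:=\left(\frac{\omega_N^2}{4e}\right)^{\frac{s}{N-s}},\qquad \alpha^*_{s,N}:=N\,(\gamma_{s,N})^{\frac{s}{N-s}},\]
where
\begin{equation}\label{gamma} \gamma_{s,N}:=\frac{2\,(N\omega_N)^2\,\Gamma(p+1)}{N!}\,\sum_{k=0}^\infty \frac{(N+k-1)!}{k!}\frac{1}{(N+2k)^p}.\end{equation}
Then
\[ \sup \left\{\int_\Omega \exp\left(\alpha\,|u|^{\frac{N}{N-s}}\right)\,\bigg|\,u \in \widetilde{W}^{s,p}_0(\Omega),\,[u]_{W^{s,p}(\real^N)}\leq 1 \right\} \]
is finite for $\alpha\in[0,\alpha_*)$, and infinite for $\alpha\in(\alpha^*_{s,N},+\infty)$.
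\end{thm}

Everything we use is proved below, but several ideas are borrowed. Lemma \ref{complement} is a case of a lemma of Savin and Valdinoci, who combined it with dyadic level sets to prove the subcritical fractional Sobolev inequality (see \cite[Appendix]{savinvaldinoci} and \cite[Section 6]{hitchhiker}). A related estimate is used in \cite{mallicknguyen} to get exponential integrability for a different nonlocal energy. Cutting a function at a sequence of levels is Maz'ya's truncation method, which was applied to limiting embeddings of first order in \cite{bcls,tartar,malypick}. The test functions are a smooth version of Moser's, and the bound on their seminorm by the translation estimate \eqref{translation} appears in \cite[Section 2]{lewei}. Our contribution consists of two shortcuts. First, when $sp=N$ and the levels are equally spaced, Lemma \ref{complement} yields a sum of ratios whose product telescopes, and this gives exponential decay of the distribution function at once. Second, the kernel $|x-y|^{-2N}$ is the Jacobian of an inversion, so that $\gamma_{s,N}$ can be found without evaluating any angular integral.

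Section 2 fixes the notation, and Section 3 proves the first assertion of Theorem \ref{main}. In Section 4 we estimate the seminorm of radial functions, and in Section 5 we deduce the second assertion. Some comments are collected in Section 6.

\section{Notation and preliminaries}

We write $|E|$ for the Lebesgue measure of $E$, and $B_r$ for the open ball of radius $r$ centered at the origin. The surface measure $d\sigma$ on the unit sphere $S^{N-1}$ has total mass $N\omega_N$. Throughout, $\Omega$, $s$ and $p$ are as in Theorem \ref{main}, so that
\[ p>N,\qquad p':=\frac{p}{p-1}=\frac{N}{N-s},\qquad \frac{1}{p-1}=\frac{s}{N-s}.\]
The terms of the series in \eqref{gamma} are $O(k^{N-1-p})$, hence $\gamma_{s,N}$ is finite.

Since $N+sp=2N$, the Gagliardo seminorm of a measurable function $u:\real^N\to\real$ is
\[ [u]=[u]_{W^{s,p}(\real^N)}:=\left(\int_{\real^N}\int_{\real^N}\frac{|u(x)-u(y)|^p}{|x-y|^{2N}}\,dx\,dy\right)^{\frac1p}.\]
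The space $\widetilde W^{s,p}_0(\Omega)$ is the completion of $C^\infty_c(\Omega)$ for the norm $(\|u\|_{L^p}^p+[u]^p)^{1/p}$, that is, its closure in the Banach space $\{u\in L^p(\real^N)\,|\,[u]<+\infty\}$. We only need to know that it contains $C_c^\infty(\Omega)$ and that its elements vanish almost everywhere outside $\Omega$.

\section{Validity of the inequality}

In this section $c:=\omega_N^2/4$, so that $\alpha_*=(c/e)^{1/(p-1)}$.

\begin{lem}\label{complement}
Let $E\subset\real^N$ be measurable, with $0<|E|<+\infty$. Then, for every $x\in\real^N$,
\[ \int_{\real^N\setminus E}\frac{dy}{|x-y|^{2N}}\geq\frac{c}{|E|}.\]
\end{lem}
\begin{proof}
Define $r$ by $\omega_Nr^N=2|E|$. The set $(x+B_r)\setminus E$ has measure at least $|E|$, and on it the integrand is at least $r^{-2N}=c/|E|^2$.
\end{proof}

\begin{prop}\label{validity}
Let $u\in\widetilde W^{s,p}_0(\Omega)$ satisfy $[u]\leq1$. Then
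\begin{equation}\label{decay} \big|\{\alpha_*|u|^{p'}>n\}\big|\leq e^{-n}\,|\Omega|\qquad\text{for every integer }n\geq1,\end{equation}
and, for every $\theta\in[0,1)$,
\begin{equation}\label{bound} \int_\Omega\exp\left(\theta\alpha_*|u|^{p'}\right)\leq|\Omega|\,\sum_{n=0}^\infty e^{\theta(n+1)-n}<+\infty.\end{equation}
\end{prop}
\begin{proof}
Fix $n\geq1$, define $\delta>0$ by $c\,n\,\delta^p=e$, and set
\[ E_k:=\{|u|>k\delta\},\qquad k=0,\dots,n.\]
Since $\alpha_*(n\delta)^{p'}=n$, the set in \eqref{decay} is $E_n$. We may suppose that $|E_n|>0$, and then $0<|E_k|\leq|\Omega|$ for all $k$.

Given $x,y\in\real^N$, let $j$ be the number of indices $k\in\{1,\dots,n\}$ such that $x\in E_k$ and $y\notin E_{k-1}$. The corresponding $j$ intervals $((k-1)\delta,k\delta)$ are disjoint and lie between $|u(y)|$ and $|u(x)|$. Hence
\[ |u(x)-u(y)|^p\geq(j\delta)^p\geq j\,\delta^p=\delta^p\sum_{k=1}^n\chi_{E_k}(x)\,\chi_{\real^N\setminus E_{k-1}}(y).\]
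We divide by $|x-y|^{2N}$ and integrate. By Lemma \ref{complement} and the arithmetic-geometric mean inequality,
\[ 1\geq[u]^p\geq c\,\delta^p\sum_{k=1}^n\frac{|E_k|}{|E_{k-1}|}\geq c\,n\,\delta^p\left(\frac{|E_n|}{|E_0|}\right)^{\frac1n}\geq e\left(\frac{|E_n|}{|\Omega|}\right)^{\frac1n},\]
which is \eqref{decay}. To obtain \eqref{bound}, split $\Omega$ into the part where $\alpha_*|u|^{p'}\leq1$ and the parts where $n<\alpha_*|u|^{p'}\leq n+1$, $n\geq1$.
\end{proof}

This proves the first assertion of Theorem \ref{main}.

\section{Gagliardo seminorm of radial functions}

We begin by integrating the kernel over a ball.

\begin{lem}\label{inversion}
Let $\sigma\in S^{N-1}$ and $r\in(0,1)$. Then
\[ \int_{B_r}\frac{dz}{|z-\sigma|^{2N}}=\omega_N\left(\frac{r}{1-r^2}\right)^N.\]
\end{lem}
\begin{proof}
The differential of the inversion $z\mapsto w=(z-\sigma)/|z-\sigma|^2$ is $|z-\sigma|^{-2}$ times a reflection. Thus $dw=|z-\sigma|^{-2N}dz$, and the integral is the volume of the image of $B_r$. Since $z=\sigma+w/|w|^2$, we have
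\[ |z|<r\iff(1-r^2)|w|^2+2\langle\sigma,w\rangle+1<0\iff\left|w+\frac{\sigma}{1-r^2}\right|<\frac{r}{1-r^2}.\]
The image is therefore a ball of radius $r/(1-r^2)$.
\end{proof}

\begin{prop}\label{radial}
Let $f\in C^1(\real)$ satisfy $0\leq f'\leq1$ and $T:=\int_\real f'<+\infty$. Then the function $u(x)=f(-\ln|x|)$ satisfies
\[ [u]^p\leq\gamma_{s,N}\,T.\]
\end{prop}
\begin{proof}
For $h>0$ we have $0\leq f(t+h)-f(t)\leq h$, and so
\begin{equation}\label{translation} \int_\real|f(t+h)-f(t)|^p\,dt\leq h^{p-1}\int_\real\int_0^hf'(t+\tau)\,d\tau\,dt=T\,h^p.\end{equation}
By symmetry, $[u]^p$ is twice the integral over $\{|y|<|x|\}$. On this set we write $x=e^{-t}\sigma$ and $y=e^{-t}z$, with $t\in\real$, $\sigma\in S^{N-1}$, $z\in B_1$. Then $dx\,dy=e^{-2Nt}\,dt\,d\sigma\,dz$ and $|x-y|^{2N}=e^{-2Nt}|z-\sigma|^{2N}$. Using \eqref{translation} with $h=-\ln|z|$, we get
\begin{equation}\label{reduction}
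\begin{split}
[u]^p&=2\int_{S^{N-1}}\int_{B_1}\int_\real\frac{|f(t-\ln|z|)-f(t)|^p}{|z-\sigma|^{2N}}\,dt\,dz\,d\sigma\\
&\leq2T\int_{S^{N-1}}\int_{B_1}\frac{(-\ln|z|)^p}{|z-\sigma|^{2N}}\,dz\,d\sigma.
\end{split}
\end{equation}
Now $(-\ln|z|)^p=\int_0^{+\infty}p\,h^{p-1}\chi_{\{|z|<e^{-h}\}}\,dh$. Tonelli's theorem, Lemma \ref{inversion} with $r=e^{-h}$, and the binomial series give
\begin{align*}
\int_{B_1}\frac{(-\ln|z|)^p}{|z-\sigma|^{2N}}\,dz&=\omega_N\int_0^{+\infty}p\,h^{p-1}\frac{e^{-Nh}}{(1-e^{-2h})^N}\,dh\\
&=\omega_N\sum_{k=0}^\infty\binom{N+k-1}{k}\int_0^{+\infty}p\,h^{p-1}e^{-(N+2k)h}\,dh\\
&=\omega_N\sum_{k=0}^\infty\binom{N+k-1}{k}\frac{\Gamma(p+1)}{(N+2k)^p}=\frac{\gamma_{s,N}}{2N\omega_N}.
\end{align*}
Inserting this value in \eqref{reduction} completes the proof.
\end{proof}

\section{Upper bound for the exponent}

The next proposition is the second assertion of Theorem \ref{main}.

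\begin{prop}\label{failure}
There are functions $v_T\in C_c^\infty(\Omega)$, $T>0$, such that $[v_T]\leq1$ and
\[ \lim_{T\to+\infty}\int_\Omega\exp\left(\alpha\,|v_T|^{p'}\right)=+\infty\qquad\text{for every }\alpha>\alpha^*_{s,N}.\]
\end{prop}
\begin{proof}
After a translation, $\Omega$ contains the closure of $B_{e^{-a}}$ for some $a\in\real$. Choose $\varphi\in C_c^\infty((a,a+T+1))$ with $0\leq\varphi\leq1$ and $\int_\real\varphi=T$, for instance by mollifying the characteristic function of $[a+\frac12,a+T+\frac12]$. Set
\[ f(t):=\int_{-\infty}^t\varphi,\qquad v_T(x):=\frac{f(-\ln|x|)}{(\gamma_{s,N}\,T)^{1/p}}.\]
The function $v_T$ vanishes for $|x|\geq e^{-a}$ and is constant for $0<|x|\leq e^{-a-T-1}$. Extended by continuity to the origin, it belongs to $C_c^\infty(\Omega)$, and $[v_T]\leq1$ by Proposition \ref{radial}. On $B_{e^{-a-T-1}}$ we have
\[ |v_T|^{p'}=T\,(\gamma_{s,N})^{-\frac1{p-1}}=\frac{NT}{\alpha^*_{s,N}}.\]
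Integrating over this ball alone, we find
\[ \int_\Omega\exp\left(\alpha\,|v_T|^{p'}\right)\geq\omega_N\,e^{-N(a+1)}\exp\left(NT\Big(\frac{\alpha}{\alpha^*_{s,N}}-1\Big)\right),\]
which tends to $+\infty$ with $T$ if $\alpha>\alpha^*_{s,N}$.
\end{proof}

\section{Final remarks}

The proof of Proposition \ref{validity} applies to every measurable function with $[u]\leq1$ which vanishes outside a set $\Omega$ of finite measure. It provides an exponent independent of $\Omega$ and a bound proportional to $|\Omega|$. As in \cite{pariniruf}, the exponent $\alpha_*$ is not claimed to be optimal. The validity of the inequality in the remaining range $[\alpha_*,\alpha^*_{s,N}]$ is the result of Le and Wei \cite{lewei}, which is neither used nor reproved here.

For $\alpha=\alpha^*_{s,N}$, the ball $B_{e^{-a-T-1}}$ in the proof of Proposition \ref{failure} contributes a positive amount independent of $T$, while the value of $v_T$ on it tends to $+\infty$. Hence the supremum at this exponent is infinite if the integrand is multiplied by $g(|u|)$, for any Borel function $g\geq0$ with $g(t)\to+\infty$ as $t\to+\infty$. For $N=1$ this was shown by Iula \cite{iula}.

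\end{document}
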